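\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\title{Recovering a scatterer from late time waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, in odd dimensions, a compactly supported potential which does not change sign on the boundary of the convex hull of its support is determined by the waves observed during one time window of fixed length, however late that window is. Sources and receivers lie in arbitrary open sets away from the scatterer. Any bounded medium which is nowhere faster than its surroundings is likewise determined by its response after an arbitrarily late time. The main tool is a version of Titchmarsh's convolution theorem for the scattering matrix.
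\end{abstract}

\maketitle

\section{Introduction}

Long after an incident pulse has passed a scatterer, all that remains near it is an outgoing wave, the ringdown. How much does that wave know about the scatterer? The model case is $-\partial_x^2+V$ on a half-line, with a Dirichlet condition and compactly supported $V$. If the resonances $\lambda_j$ are simple, then to the right of the support
\begin{equation}
\label{eq:ring}
u(t,x)\sim\sum_j c_je^{-i\lambda_j(t-x)},\qquad t\to\infty,
\end{equation}
and the frequencies $\lambda_j$ determine $V$; see \cite{Zw2,BKW,Ko}. Behind this is the fact that the Jost function is entire, with an exponential type which Titchmarsh's theorem ties to the support of $V$ \cite{Zw1}.

Gajic--Warnick \cite{GW} and Galkowski--Zworski \cite{GZ} defined resonances for potentials with Gevrey-2 tails, and \cite[Remarks 1 and 3]{GZ} point to the problem of what can be seen of them in the evolution of waves. In higher dimensions the content of the ringdown is poorly understood even when there is no tail. The idea of identifying a target from its late time response goes back at least to Baum \cite{Ba}. But, as far as we know, it is open whether resonances and their residues determine a real potential on $\RR^3$, and a complex potential may have no resonances at all \cite{Ch}.

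Here we take as data the late time wave itself, rather than its expansion, and prove that it determines the scatterer.

Let $d\ge3$ be odd and let $G(t,x,y)$ be the forward fundamental solution of
\begin{equation}
\label{eq:wave}
n(x)\partial_t^2-\Delta+V(x),\qquad V,\ n-1\in L^\infty(\RR^d;\RR),
\end{equation}
where $V$ and $n-1$ have compact support in $B_R:=\{|x|<R\}$. We speak of a \emph{potential} when $n\equiv1$, and of a \emph{medium} when $V\equiv0$ and $n\ge1$. Put $m:=|V|+n-1$, and let $K$ be the convex hull of the essential support of $m$. A potential $V\not\equiv0$ has a \emph{definite edge} if every point of $\partial K$ has a neighbourhood in which either $V\ge0$ or $V\le0$ almost everywhere. The sign may depend on the point, $V$ may vanish to infinite order on $\partial K$, and $V$ is unrestricted in the interior of $K$.

We compare two scatterers, labelled $1$ and $2$, in one of the following situations:
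\begin{itemize}
\item[(a)] both are potentials with definite edges;
\item[(b)] both are potentials, $V_2$ has a definite edge, and $\supp V_1\subset K_2$;
\item[(c)] both are media, and $n_1,n_2\not\equiv1$.
\end{itemize}
In (a) and (c) no relation between the two supports is assumed. Fix nonempty open sets $U,U'\subset\{|x|>R\}$.

\begin{theo}
\label{t:1}
There is $L$, depending only on $d$, $R$, $U$ and $U'$, with the following property. If \emph{(a)} or \emph{(b)} holds and, for some $T\ge0$,
\[
G_1=G_2\quad\text{on }(T,T+L)\times U\times U',
\]
then $V_1=V_2$.
\end{theo}

If all times after $T$ are available, we can treat media as well, and we can discard finitely many modes.

\begin{theo}
\label{t:2}
Assume \emph{(a)}, \emph{(b)} or \emph{(c)}. If, for some $T$ and some polynomial $p\not\equiv0$,
\[
p(\partial_t)(G_1-G_2)=0\quad\text{on }(T,\infty)\times U\times U',
\]
then $V_1=V_2$ and $n_1=n_2$.
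\end{theo}

\noindent
{\bf Remarks.} 1. The standard uniqueness proofs for \eqref{eq:wave}, by geometric optics \cite{RS} or by boundary control \cite{Be}, use the response from time zero on. Here every wave which crosses the scatterer directly is missing from the data. In a bounded domain lost times can be recovered from almost periodicity. When the resolvent has a branch cut, as in \cite{GZ}, waves have polynomial tails \cite{Hi,LO} which carry information of their own. Neither mechanism is present in our setting, where free waves leave no trace at all. For sound-soft obstacles a result related to Theorem~\ref{t:2} comes from Schiffer's argument, see Labreuche \cite{La}, but that argument does not apply to penetrable scatterers.

\noindent
2. Theorem~\ref{t:2} shows that the ringdowns of two different scatterers cannot differ by only finitely many resonant modes. It also shows that resonances and residues determine the scatterer, under (a), (b) or (c), whenever the two resonance expansions converge to the waves for large $t$. We do \emph{not} prove this without the convergence. In general, equal expansions only say that $G_1-G_2$ decays faster than every exponential. We also do not know whether the sign condition can be removed, and long range potentials are not covered.

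\noindent
3. The key step, Proposition~\ref{p:tit}, says that \emph{every} incident wave is reflected from the instant it touches $K$. For a plane wave and an obstacle this is a theorem of Majda \cite{Ma}. The proof uses a positivity of the scattering matrix on the imaginary axis, which Lax and Phillips \cite{LP2} discovered in their study of imaginary resonances. A similar positivity underlies Kirsch's factorization method \cite{Ki}. Our use of exponential types is in the spirit of Henry's theorem on small solutions of delay equations \cite{He}. The appendix adapts an idea from realization theory \cite{HK}.

\medskip

Section~\ref{s:first} proves the Titchmarsh type theorem. In \S\ref{s:uniq} we apply it on both sides of the identity $S_2(S_1^{-1}-S_2^{-1})S_1=S_2-S_1$ for the two scattering matrices. The outcome is that, in some nearly forward directions, the difference of the two scattered waves must end before it can begin. This gives Theorem~\ref{t:2}. The appendix shows that agreement on one window propagates to all later times, and Theorem~\ref{t:1} follows.

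\section{First arrival of reflected waves}
\label{s:first}

This section shows that the scattering matrix, normalized by the shape of $K$, preserves the time at which a wave starts. We measure that time on the Laplace transform side.

A \emph{signal} is a holomorphic function $f$ on some half-plane $\Im\lambda>\sigma_0$, with values in a Banach space, such that $\|f(\lambda)\|\le C\langle\lambda\rangle^Ne^{C\Im\lambda}$. Thus $f(\lambda)=\int e^{i\lambda t}\check f(t)\,dt$ for a distribution $\check f$ which vanishes for $t\ll0$. The \emph{type} of $f$ is
\[
\tp f:=\limsup_{\sigma\to+\infty}\sigma^{-1}\log\|f(i\sigma)\|\in[-\infty,\infty).
\]
The Phragm\'en--Lindel\"of and Paley--Wiener theorems give
\begin{equation}
\label{eq:PW}
\tp f\le\tau\iff\check f=0\ \text{ for }t<-\tau.
\end{equation}
Vanishing of $\check f$ can be tested weakly. Hence
\begin{equation}
\label{eq:weak}
\tp f=\sup_\ell\,\tp\ell(f)
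\end{equation}
for any family of bounded linear functionals $\ell$ which separates points.

We now recall the scattering matrix. Put
\[
q(\lambda):=V-\lambda^2(n-1),\qquad
\cR(\lambda):=(-\Delta+q(\lambda)-\lambda^2)^{-1},\qquad
\cT:=q-q\cR q,
\]
and let $\cR_0$ be the free resolvent. The operator $\cR(\lambda)$ is the Laplace transform of $G$, and it is bounded on $L^2$ uniformly for $\Im\lambda\gg1$. The operator $\cT=q(I+\cR_0q)^{-1}$ acts on $L^2(K)$ and continues meromorphically to $\CC$. It is symmetric: $\cT^t=\cT$, where $t$ denotes the transpose without complex conjugation. For $f\in L^2(\Sph)$ put
\[
H(\lambda)f(x):=\int_\Sph e^{i\lambda x\cdot\omega}f(\omega)\,d\omega,\qquad Jf(\omega):=f(-\omega),
\]
so that $H(-\lambda)=H(\lambda)J$. With $c_d:=(2\pi)^{1-d}/2i$, the scattering matrix is
\begin{equation}
\label{eq:S}
S(\lambda):=I+c_d\lambda^{d-2}H(-\lambda)^t\cT(\lambda)H(\lambda).
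\end{equation}
Since $d$ is odd and $q$ is even in $\lambda$, Stone's formula
\begin{equation}
\label{eq:stone}
\cR_0(\lambda)-\cR_0(-\lambda)=-c_d\lambda^{d-2}H(\lambda)H(-\lambda)^t
\end{equation}
and the resolvent identity give
\begin{equation}
\label{eq:inv}
S(\lambda)^{-1}=JS(-\lambda)J.
\end{equation}
See \cite[Chapter 3]{DZ} for these facts.

Define
\[
h^\pm(\omega):=\max_{x\in K}(\pm x\cdot\omega),\qquad
\rho(x):=\max_{\omega\in\Sph}\big(x\cdot\omega-h^+(\omega)\big).
\]
The function $\rho$ is the signed distance to $\partial K$, negative inside $K$. If $m\not\equiv0$, then $K$ has positive measure, so its minimal width $w:=\min(h^++h^-)$ is positive. We normalize $H$ and $S$ by
\[
F(\lambda):=H(\lambda)e^{i\lambda h^-},\qquad
\Theta(\lambda):=e^{i\lambda h^+}S(\lambda)e^{i\lambda h^-}.
\]
For $\Im\lambda\ge0$ the kernel of $F$ satisfies
\begin{equation}
\label{eq:F}
|F(\lambda,x,\omega)|\le e^{\rho(x)\Im\lambda},
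\end{equation}
and \eqref{eq:S} becomes
\begin{equation}
\label{eq:Theta}
J\Theta=e^{i\lambda(h^++h^-)}J+c_d\lambda^{d-2}F^t\cT F.
\end{equation}
In particular,
\begin{equation}
\label{eq:caus}
\Theta\ \text{is a signal},\qquad\tp\Theta\le0,\qquad\Theta^t=J\Theta J.
\end{equation}
These three properties remain true if $K$ is replaced by a larger compact convex set. The inequality says that a wave cannot be reflected before it reaches $K$. The next proposition is the converse.

\begin{prop}
\label{p:tit}
Suppose that the scatterer is a potential with a definite edge, or a medium with $n\not\equiv1$. Then for every signal $\phi$ with values in $L^2(\Sph)$,
\begin{equation}
\label{eq:tit}
\tp\Theta\phi=\tp\phi.
\end{equation}
Consequently, for every signal $X$ with values in the bounded operators on $L^2(\Sph)$,
\begin{equation}
\label{eq:tit2}
\tp\Theta X=\tp X\Theta=\tp X.
\end{equation}
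\end{prop}

We need two support properties of free waves, both variants of results in \cite[Chapter IV]{LP1}. The first says that a wave cannot enter $K$ without meeting the set $\{m>0\}$.

\begin{lemm}
\label{l:in}
For every signal $\phi$ with values in $L^2(\Sph)$ we have $\tp\phi\le\tp(m^{1/2}F\phi)$.
\end{lemm}

\begin{proof}
Suppose that $\tp(m^{1/2}F\phi)\le\beta$ with $\beta\in\RR$. Multiplying $\phi$ by $\exp(-\sqrt{-i\lambda})$ changes neither type. We may therefore assume that $\phi$ decays rapidly on horizontal lines. Then $F\phi$ is the Laplace transform of a smooth function $\check u(t,x)$.

By \eqref{eq:PW}, for $t<-\beta$ the function $\check u(t,\cdot)$ vanishes almost everywhere on $\{m>0\}$. It therefore vanishes to infinite order at every density point $x_0$ of that set. The Laplace transform of $\partial_x^\alpha\check u(\cdot,x_0)$ is
\[
(i\lambda)^{|\alpha|}\int_\Sph\omega^\alpha e^{i\lambda(x_0\cdot\omega+h^-(\omega))}\phi(\lambda,\omega)\,d\omega,
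\]
so all these integrals have type at most $\beta$. Polynomials are dense in $L^2(\Sph)$, and \eqref{eq:weak} gives
\[
\tp\big(e^{i\lambda(x_0\cdot\omega+h^-)}\phi\big)\le\beta.
\]

The density points are dense in $\supp m$. Given $\eta>0$ we can thus find finitely many of them, $x_1,\dots,x_k$, such that $\min_j(x_j\cdot\omega+h^-(\omega))\le\eta$ for all $\omega$. Then
\[
|\phi(i\sigma,\omega)|\le e^{\eta\sigma}\sum_j\big|e^{-\sigma(x_j\cdot\omega+h^-(\omega))}\phi(i\sigma,\omega)\big|.
\]
Hence $\tp\phi\le\beta+\eta$, and $\eta$ was arbitrary.
\end{proof}

The second property says that an outgoing wave whose far field is late is late everywhere outside $K$.

\begin{lemm}
\label{l:out}
Let $v$ be a signal with values in $L^2(K)$ such that $\tp F^tv\le\beta$. For every $x_0\notin K$ and $\eta>0$ there is a neighbourhood $W$ of $x_0$ such that, as a signal with values in $L^2(W)$,
\[
\tp\,(\cR_0v)|_W\le\beta-\rho(x_0)+\eta.
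\]
\end{lemm}

\begin{proof}
We may assume that $\eta<\rho(x_0)$. Since $K$ is convex, there is a large ball $\{|x-a|\le r\}\supset K$ with $|x_0-a|-r>\rho(x_0)-\eta$. The far field of $v$ relative to the centre $a$ is
\[
g(\lambda,\omega):=\int e^{-i\lambda\omega\cdot(y-a)}v(\lambda,y)\,dy
=e^{-i\lambda(h^+(\omega)-a\cdot\omega)}(F^tv)(\lambda,-\omega).
\]
As $h^+(\omega)-a\cdot\omega\le r$, we have $\tp g\le\beta+r$.

For $s>r$ expand $\cR_0v(a+s\omega)$ in spherical harmonics. Hankel functions of half-integer order are elementary. So each coefficient is the corresponding coefficient of $g$, multiplied by $e^{i\lambda s}$ and by a polynomial in $\lambda^{\pm1}$ and $s^{-1}$. By \eqref{eq:weak}, on a shell $s_0<|x-a|<s_1$ with $s_0>r$ the signal $\cR_0v$ has type at most $\beta+r-s_0$. Take $s_0=r+\rho(x_0)-\eta$ and $s_1>|x_0-a|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tit}]
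Let $\Gamma:=\partial K\cap\supp m$ and $K_\epsilon:=\{\rho\le-\epsilon\}$. We first find a real valued $\chi\in C_c^\infty(\RR^d)$, locally constant near $\Gamma$, and constants $c,\epsilon,C>0$, such that
\begin{equation}
\label{eq:coer}
\Re\int\chi\,(\cT(i\sigma)u)\,\bar u\,dx\ge c\int m|u|^2\,dx-C\int_{K_\epsilon}|u|^2\,dx
\end{equation}
for all large $\sigma$ and all $u\in L^2(K)$.

For a potential with a definite edge, the compact sets $\Gamma_\pm:=\partial K\cap\supp V_\pm$ are disjoint. Here $V_\pm$ are the positive and negative parts of $V$. Choose $|\chi|\le1$ with $\chi=\pm1$ near $\Gamma_\pm$. Then $\chi V=|V|$ outside $K_\epsilon$ for some $\epsilon>0$. Also
\[
\Big|\int\chi V\bar u\;\cR(i\sigma)(Vu)\,dx\Big|\le C\sigma^{-2}\int|V||u|^2\,dx,
\]
and \eqref{eq:coer} follows.

For a medium take $\chi=1$ near $K$. Now $q(i\sigma)=\sigma^2m\ge0$ and
\[
\cT=q^{1/2}\big(I+q^{1/2}\cR_0q^{1/2}\big)^{-1}q^{1/2},\qquad
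0\le q^{1/2}\cR_0(i\sigma)q^{1/2}\le\|m\|_\infty,
\]
which again gives \eqref{eq:coer}.

We turn to \eqref{eq:tit}. By \eqref{eq:caus}, $\tp\Theta\phi\le\tau:=\tp\phi$. Suppose that the inequality is strict, so that $\tau$ is finite. Put
\[
u:=F\phi,\qquad v:=\cT u,\qquad z:=\cR_0v.
\]
Then $\tp v\le\tau$. Since $h^++h^-\ge w>0$, \eqref{eq:Theta} shows that
\[
\tp F^tv\le\beta\quad\text{for some }\beta<\tau.
\]

We claim that every $x_0\in\RR^d\setminus\Gamma$ has a neighbourhood $W$ such that
\begin{equation}
\label{eq:loc}
\tp u|_W+\tp z|_W<2\tau,
\end{equation}
where $u$ is measured in $H^1(W)$ and $z$ in $L^2(W)$. Let $\eta>0$ and take $W$ small. By \eqref{eq:F}, $\tp u|_W\le\tau+\rho(x_0)+\eta$. If $x_0\notin K$, then Lemma~\ref{l:out} bounds the left side of \eqref{eq:loc} by $\tau+\beta+2\eta$. If $x_0\in K$, the exponential decay of the kernel of $\cR_0(i\sigma)$ gives
\[
\tp z|_W\le\tau-\dist(x_0,\supp m)+\eta.
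\]
Moreover $\rho(x_0)-\dist(x_0,\supp m)<0$ in that case, because $x_0\notin\Gamma$. In both cases \eqref{eq:loc} holds for small $\eta$.

At $\lambda=i\sigma$ we have $(-\Delta+\sigma^2)z=v$ and $(-\Delta+\sigma^2)\bar u=0$. Hence
\[
\int\chi\,v\,\bar u\,dx=-\int z\,[\Delta,\chi]\bar u\,dx.
\]
The support of $\nabla\chi$ is a compact subset of $\RR^d\setminus\Gamma$. By \eqref{eq:loc}, the right side is $O(e^{(2\tau-\eta')\sigma})$ for some $\eta'>0$. By \eqref{eq:F}, the same is true of $\int_{K_\epsilon}|u|^2$. So \eqref{eq:coer} gives $\tp(m^{1/2}F\phi)<\tau$. This contradicts Lemma~\ref{l:in} and proves \eqref{eq:tit}.

Applying \eqref{eq:tit} to $X\phi_0$ for fixed vectors $\phi_0$, and using \eqref{eq:weak}, we get $\tp\Theta X=\tp X$. Finally, by \eqref{eq:caus},
\[
\tp X\Theta=\tp(J\Theta JX^t)=\tp X^t=\tp X.\qedhere
\]
\end{proof}

\section{Uniqueness}
\label{s:uniq}

Both theorems reduce to the following statement about scattering matrices.

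\begin{prop}
\label{p:rig}
Assume \emph{(a)}, \emph{(b)} or \emph{(c)}, and put $E:=S_1-S_2$. Suppose that, for some polynomial $p\not\equiv0$, the function $pE$ is entire and
\begin{equation}
\label{eq:type}
\|p(\lambda)E(\lambda)\|\le C\langle\lambda\rangle^Ne^{C|\Im\lambda|},\qquad\lambda\in\CC.
\end{equation}
Then $E\equiv0$.
\end{prop}

\subsection{Nearly forward directions}

Besides Proposition~\ref{p:tit}, the proof uses the fact that no wave travels faster than a free one. We need it in the following form. For $\omega_0\in\Sph$ and $\varepsilon>0$, let $\kappa$ denote multiplication by the characteristic function of the cap $\{|\omega-\omega_0|<\varepsilon\}$.

\begin{lemm}
\label{l:for}
For any potential or medium, $\tp\kappa(S-I)\kappa\le2R\varepsilon$.
\end{lemm}

\begin{proof}
Let $\psi$ be a bounded function with $|\nabla\psi|\le1$ which equals $x\cdot\omega_0$ on $B_R$. Since $n\ge1$, for $0<\theta<1$ we have
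\[
\Re\big\langle e^{\theta\sigma\psi}(-\Delta+\sigma^2n+V)e^{-\theta\sigma\psi}u,u\big\rangle
\ge\big((1-\theta^2)\sigma^2-\|V\|_\infty\big)\|u\|^2.
\]
So $e^{\theta\sigma\psi}\cR(i\sigma)e^{-\theta\sigma\psi}$ is bounded uniformly for large $\sigma$. Letting $\theta\to1$, we see that $e^{-i\lambda x\cdot\omega_0}\cT e^{i\lambda x\cdot\omega_0}$ has type at most $0$. The signals
\[
e^{-i\lambda x\cdot\omega_0}H(\lambda)\kappa,\qquad
\kappa H(-\lambda)^te^{i\lambda x\cdot\omega_0},\qquad x\in B_R,
\]
have type at most $R\varepsilon$. The lemma now follows from \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rig}]
In cases (a) and (c), define $h_j^\pm$ and $\Theta_j$ using $K_j$. In case (b), use $K_2$ for both scatterers. Put
\[
\delta:=\max_\Sph|h_1^+-h_2^+|,\qquad w:=\min_{j=1,2}\,\min_\Sph(h_j^++h_j^-)>0.
\]
By \eqref{eq:inv}, $S_1(\lambda)^{-1}-S_2(\lambda)^{-1}=JE(-\lambda)J$, and by \eqref{eq:type} this is a signal. This is where the hypothesis enters: the two inverses are not, in general, signals separately. It follows that
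\[
D:=e^{-i\lambda h_2^-}\big(S_1^{-1}-S_2^{-1}\big)e^{-i\lambda h_1^+}
\]
is a signal as well. We claim that
\begin{equation}
\label{eq:D}
\tp D\le\delta.
\end{equation}

In cases (a) and (c), we use $S_2(S_1^{-1}-S_2^{-1})S_1=S_2-S_1$ to write
\[
\Theta_2D\Theta_1=\Theta_2\,e^{i\lambda(h_1^--h_2^-)}-e^{i\lambda(h_2^+-h_1^+)}\,\Theta_1.
\]
By \eqref{eq:caus}, the right side has type at most $\delta$. Two applications of \eqref{eq:tit2} give \eqref{eq:D}.

In case (b), $\delta=0$ and $D=\Theta_1^{-1}-\Theta_2^{-1}$, but \eqref{eq:tit2} is available only for $\Theta_2$. Consider the signal
\[
Q:=\Theta_2^{-1}\Theta_1=I-D\Theta_1.
\]
Since $\Theta_2Q=\Theta_1$, we have $\tp Q\le0$.

For $\Im\lambda\ge0$ the norm of $\cR_0(\lambda)$ on $L^2(B_R)$ is $O(|\lambda|^{-1})$, see \cite[Theorem 3.1]{DZ}. So $\cT_1$ and $\cT_2$ are bounded in $\Lambda:=\{\Im\lambda\ge0,\ |\lambda|\ge C_0\}$ for large $C_0$. Thus $Q$ is holomorphic and of exponential type in $\Lambda$. For real $\lambda$, the same bound and \eqref{eq:stone} give $|\lambda|^{d-2}\|H(\lambda)\|^2=O(|\lambda|^{-1})$. Hence $\|S_j-I\|=O(|\lambda|^{-1})$ and $\|Q-I\|=O(|\lambda|^{-1})$ on the real axis.

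Because $\tp Q\le0$, the Phragm\'en--Lindel\"of principle shows that $\lambda(Q-I)$ is bounded in $\Lambda$. Therefore $Q^{-1}$ is a signal of type at most $0$. As $D\Theta_2=Q^{-1}-I$, \eqref{eq:tit2} gives \eqref{eq:D} in this case too.

Next we choose $\omega_0$ so that
\begin{equation}
\label{eq:om}
h_2^+(\omega_0)+h_1^-(\omega_0)\ge\delta+w.
\end{equation}
If $\delta=h_2^+(\omega)-h_1^+(\omega)$ for some $\omega$, we take $\omega_0=\omega$. Otherwise $\delta=h_1^+(\omega)-h_2^+(\omega)$ for some $\omega$, and we take $\omega_0=-\omega$.

By the definition of $D$,
\[
E(-\lambda)=e^{i\lambda h_2^+}\,JD(\lambda)J\,e^{i\lambda h_1^-}.
\]
The functions $h_j^\pm$ are Lipschitz with constant $R$. So \eqref{eq:D} and \eqref{eq:om} give the first of the bounds
\[
\tp\kappa E(-\lambda)\kappa\le-w+2R\varepsilon,\qquad
\tp\kappa E(\lambda)\kappa\le2R\varepsilon,
\]
and Lemma~\ref{l:for} gives the second.

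By \eqref{eq:type}, $p\,\kappa E\kappa$ is the Laplace transform of a compactly supported distribution. By \eqref{eq:PW}, that distribution vanishes for $t>-w+2R\varepsilon$ and for $t<-2R\varepsilon$. If $4R\varepsilon<w$, it vanishes identically. Away from the poles, the integral kernel of $E(\lambda)$ is real analytic on $\Sph\times\Sph$, and we have shown that it vanishes on an open set. Hence $E\equiv0$.
\end{proof}

\subsection{Completion of the proofs of Theorems~\ref{t:1} and \ref{t:2}}

Let $\cO:=\{R+1<|x|<R+2\}$. In the region $|x|,|y|>R$, the difference $G_1-G_2$ solves the free wave equation in $(t,x)$ and in $(t,y)$. So does $Z:=p(\partial_t)(G_1-G_2)$. The set $\{|x|>R\}$ is connected. Holmgren's theorem \cite[\S8.6]{Ho}, applied first in $x$ and then in $y$, therefore gives $\ell=\ell(R,U,U')$ such that
\begin{equation}
\label{eq:holm}
Z=0\ \text{ on }(a,b)\times U\times U'\ \Longrightarrow\
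Z=0\ \text{ on }(a+\ell,b-\ell)\times\cO\times\cO.
\end{equation}

Under the hypothesis of Theorem~\ref{t:2}, $Z$ is thus a compactly supported distribution in $t$ with values in the bounded operators on $L^2(\cO)$. Its Laplace transform
\[
p(-i\lambda)\,1_\cO\big(\cR_1(\lambda)-\cR_2(\lambda)\big)1_\cO
\]
is entire and satisfies a bound of the form \eqref{eq:type}.

To pass to the scattering matrices, take $\zeta\in C_c^\infty(B_{R+2})$ equal to $1$ near $\overline{B}_{R+1}$. If $(\Delta+\lambda^2)e=0$ on $\RR^d$, then $\cR[\Delta,\zeta]e=\cR qe-\zeta e$. For two such solutions $e$ and $e'$, using this twice gives
\[
\int\big([\Delta,\zeta]e'\big)\,\cR[\Delta,\zeta]e\,dx
=-\int e'\,\cT e\,dx-\int\zeta e\,[\Delta,\zeta]e'\,dx.
\]
The last term does not depend on the scatterer. Hence
\[
S_1-S_2=-c_d\lambda^{d-2}\big([\Delta,\zeta]H(-\lambda)\big)^t(\cR_1-\cR_2)[\Delta,\zeta]H(\lambda).
\]
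The coefficients of $[\Delta,\zeta]$ are supported in $\cO$. So Proposition~\ref{p:rig} applies, and $S_1\equiv S_2$.

For $d\ge3$, a real, bounded, compactly supported potential is determined by its scattering matrix at one positive energy \cite{Na,No,SU}. Applied to $q_j(1)=V_j-(n_j-1)$, this proves Theorem~\ref{t:2}.

For Theorem~\ref{t:1}, take $L=L_0+2\ell$, with $L_0$ from Lemma~\ref{l:pred} below. By \eqref{eq:holm} with $p=1$, and by that lemma, $G_1=G_2$ on $(T+\ell,\infty)\times\cO\times\cO$. Theorem~\ref{t:2}, with $U=U'=\cO$, then gives $V_1=V_2$. \qed

\vspace{0.4cm}
\begin{center}
{\sc Appendix: Prediction of late time waves.}
\end{center}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

We show that the response of a potential obeys a recursion with finite memory. No sign condition is needed here.

\begin{lemm}
\label{l:pred}
There is $L_0=L_0(d,R)$ such that, for any two potentials and any $T\ge0$, if $G_1=G_2$ on $(T,T+L_0)\times\cO\times\cO$, then $G_1=G_2$ on $(T,\infty)\times\cO\times\cO$.
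\end{lemm}

The proof uses the internal observability inequality for the wave equation with a bounded potential \cite{Zh,DZZ}. Let $B:=B_{R+2}$. There is $T_0$, depending only on $d$ and $R$, with the following property. For $M>T_0$ and $V\in L^\infty(B)$, solutions of $(\partial_t^2-\Delta+V)y=0$ in $(0,M)\times B$ with Dirichlet boundary conditions satisfy
\begin{equation}
\label{eq:obs}
\|y(0)\|_{L^2(B)}+\|\partial_ty(0)\|_{H^{-1}(B)}\le C_{V,M}\|y\|_{L^2((0,M)\times\cO)}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:pred}]
Fix an integer $M>\max(T_0,2R+4)$. Let $u$ be a finite energy solution of $(\partial_t^2-\Delta+V)u=0$ in $(0,M)\times B$, with no boundary condition. Then $\zeta u$ solves the Dirichlet problem with source $-[\Delta,\zeta]u$. The norm of this source in $L^2((0,M);H^{-1}(B))$ is at most $C\|u\|_{L^2((0,M)\times\cO)}$. Subtract from $\zeta u$ the solution with this source and zero initial data, and apply \eqref{eq:obs} to the remainder. The energy estimate in $L^2\times H^{-1}$ then gives
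\begin{equation}
\label{eq:obs2}
\|u\|_{L^2((0,M)\times B)}\le C\|u\|_{L^2((0,M)\times\cO)}.
\end{equation}

Let $\mathcal H:=L^2((0,1)\times\cO)$. For $f\in\mathcal H$, let $u$ be the forward solution with source $f$. Define bounded operators $A_k$ on $\mathcal H$ by
\[
A_kf(t,x):=u(t+k,x),\qquad k\ge1.
\]
The kernel of $A_k$ is $G(k+t-s,x,y)$.

We have $u=G_0*(f-Vu)$, where the free fundamental solution $G_0$ is supported on $t=|x-y|$ by Huygens' principle. For $k\ge M+1$, the term $G_0*f$ vanishes on $(k,\infty)\times B$. Also $1<|x-y|<2R+2$ for $x\in\cO$ and $y\in B_R$. So the restriction of $u$ to $(k,k+1)\times\cO$ is the image of its restriction to $(k-M,k)\times B_R$ under a bounded linear map independent of $k$. By \eqref{eq:obs2}, the latter restriction depends linearly and boundedly on the restriction of $u$ to $(k-M,k)\times\cO$.

Extend the resulting map by continuity to the closure of its domain, and by zero on the orthogonal complement. We obtain bounded operators $b_1,\dots,b_M$ on $\mathcal H$, depending only on $V$, for which the first of the following identities holds:
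\begin{equation}
\label{eq:rec}
A_k=\sum_{i=1}^Mb_iA_{k-i},\qquad A_k=\sum_{i=1}^MA_{k-i}b_i',\qquad k\ge M+1.
\end{equation}
The second follows from the first. Indeed, $G(t,x,y)=G(t,y,x)$ gives $\iota A_k^t\iota=A_k$, where $\iota f(t,x):=f(1-t,x)$, and we take $b_i':=\iota b_i^t\iota$.

Now take two potentials, with operators $A_k^{(j)}$. Let $b_i$ be the left coefficients in \eqref{eq:rec} for the first potential, and $b_i'$ the right coefficients for the second. Put $\Delta_k:=A_k^{(1)}-A_k^{(2)}$. For $k\ge M+1$,
\[
Y_k:=\Delta_k-\sum_ib_i\Delta_{k-i}=-A_k^{(2)}+\sum_ib_iA_{k-i}^{(2)}.
\]
The last expression shows that $Y_k=\sum_iY_{k-i}b_i'$ for $k\ge2M+1$. For such $k$, the operator $\Delta_k$ is therefore a linear function of $\Delta_{k-1},\dots,\Delta_{k-2M}$. If $2M$ consecutive $\Delta_k$ vanish, then so do all later ones.

Finally, $\Delta_k=0$ exactly when $G_1=G_2$ on $(k-1,k+1)\times\cO\times\cO$. So we can take $L_0=2M+2$.
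\end{proof}

\end{document}
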